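\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Pseudo-triangulations and rigidity on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a graph embedded in a closed orientable surface of genus at least two generically rigid if its edge lengths locally determine both its vertices and the hyperbolic metric. We prove that this happens if and only if the graph can be drawn as a geodesic pseudo-triangulation, and that it then has such a drawing in every hyperbolic metric. We also characterize these graphs by a Laman-type count. The planar theorem of Orden, Santos, Servatius and Servatius follows as a corollary.

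The proof decides which combinatorial pseudo-triangulations of the surface can be stretched, and extracts a stretchable one from any rigid graph by linear algebra.

We also show that a pseudo-triangulation, together with the surface carrying it, is determined globally by its combinatorial type and its edge lengths.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Pseudo-triangulations tie planarity to rigidity. Streinu~\cite{streinu} showed that the pointed ones are minimally rigid, and Haas et al.~\cite{haas} that every planar minimally rigid graph arises in this way. Orden, Santos, Servatius and Servatius~\cite{osss} then proved that a plane graph is generically rigid exactly when it can be drawn as a pseudo-triangulation. Their paper ends by proposing the study of closed surfaces, for which it gives an edge count and some examples.

For a pointed pseudo-triangulation with $n$ vertices in genus $g$, that count is $2n+6g-6$. When $g\ge2$ this is the dimension of the space of hyperbolic surfaces with $n$ marked points, which suggests that the surface should be a moving part of the framework. We call an embedded graph \emph{generically rigid} if, in general position, no infinitesimal change of its vertices and of the hyperbolic metric preserves all edge lengths. With this notion the planar theory extends in full.

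\begin{theorem}\label{thm:main}
Let $G$ be a graph embedded in a closed orientable surface $S$ of genus $g\ge2$, whose lift to the universal cover is simple. The following are equivalent:
\begin{enumerate}
\item $G$ is generically rigid.
\item For some hyperbolic metric on $S$, the graph $G$ is isotopic to a geodesic pseudo-triangulation.
\item The same holds for every hyperbolic metric on $S$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:full} adds two combinatorial conditions to this list. One of them is an analogue of Laman's theorem~\cite{laman}: it says which embedded graphs give local length coordinates on Teichm\"uller space with marked points. Independence of lengths has an equally simple geometric meaning.

\begin{cor}\label{cor:pointed}
For $G$ as above, the edge lengths have generically independent differentials if and only if $G$ has a geodesic drawing with a reflex angle at every vertex. In that case it has one in every hyperbolic metric.
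\end{cor}

For pseudo-triangulations, local rigidity can be upgraded to a global statement in the style of Cauchy's theorem on convex polyhedra.

\begin{theorem}\label{thm:global}
Suppose that $G$ is drawn as a pseudo-triangulation in two hyperbolic metrics on $S$, with the same edge lengths and with the reflex angles in the same places. Then an isometry isotopic to the identity takes one drawing to the other.
\end{theorem}

The closest earlier work, besides \cite{haas,osss}, is the following. Dewar et al.~\cite{dewar} characterize generic rigidity on a hyperbolic surface whose metric is \emph{fixed}. They allow crossings, which we do not. For the flat torus with a variable lattice there are the Laman theorem of Malestein and Theran~\cite{mt} and the periodic pseudo-triangulations of Borcea and Streinu~\cite{bs}. We know of no earlier Laman theorem for a variable hyperbolic metric. Tutte's theorem on drawings with convex faces~\cite{tutte} has been extended to negatively curved surfaces in \cite{cdv,hs,lwz,ll}. We need a version with prescribed reflex angles, and prove it from the beginning.

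Section~\ref{sec:rigidity} shows that pseudo-triangulations are rigid, and Section~\ref{sec:cpt} sets up the combinatorial conditions. The converse has two halves, as in~\cite{osss}. Section~\ref{sec:stretch} stretches every labelling of the angles that passes an obvious test, and Section~\ref{sec:label} finds such a labelling on every rigid graph. The second half is an induction with many cases in~\cite{osss}; here it comes from the positivity of a Dirichlet energy. Theorem~\ref{thm:global} is proved in Section~\ref{sec:global}. In Section~\ref{sec:other} we deduce the planar theorem and show that Theorem~\ref{thm:main} is false without orientability.

\section{Rigidity and liftings}
\label{sec:rigidity}

Until Section~\ref{sec:other}, $S$ is a closed oriented surface of genus $g\ge2$ and $\Gamma=\pi_1(S)$. A \emph{surface graph} is a finite graph $G$ embedded in $S$, with $n\ge1$ vertices and $e$ edges. It may have loops and multiple edges, but its lift $\tilde G$ to the universal cover may not. A \emph{drawing} of $G$ in a hyperbolic metric is an image of $G$, under a homeomorphism isotopic to the identity, in which all edges are geodesic. We use freely that homotopic homeomorphisms of $S$ are isotopic~\cite{fm}.

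A \emph{subgraph} $H$ is a set of edges with their endpoints. Its \emph{regions} are the components of $S\setminus H$. Each region is the interior of a compact surface whose boundary runs along closed walks in $H$. An \emph{angle} of $H$ is the sector between two consecutive edge-ends at a vertex. So $H$ has $2e(H)$ angles, and a region has as many angles as sides. Euler's formula reads
\begin{equation}\label{eq:euler}
v(H)-e(H)+\sum_R\chi(R)=2-2g .
\end{equation}
If $G$ has no isolated vertex and all its regions are discs, we call $G$ \emph{cellular} and its regions \emph{faces}. Put
\[
\kappa(R)=\begin{cases}3&\text{if $R$ is a disc,}\\ 1&\text{if $\chi(R)=0$,}\\ 0&\text{if $\chi(R)<0$.}\end{cases}
\]
In a drawing, the angles $\theta$ of a region $R$ satisfy $\sum(\pi-\theta)=2\pi\chi(R)+\operatorname{area}(R)$ by the Gauss--Bonnet formula. Hence
\begin{equation}\label{eq:gb}
\text{$R$ has at least $\kappa(R)$ angles smaller than $\pi$.}
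\end{equation}

A \emph{pseudo-triangle} is a simple geodesic polygon in $\HH$ with three angles smaller than $\pi$, its \emph{corners}, and all other angles larger than $\pi$. A drawing is a \emph{pseudo-triangulation} if its lift cuts $\HH$ into pseudo-triangles. A vertex is \emph{pointed} if it is isolated or has an angle larger than $\pi$. A pseudo-triangulation with $x$ non-pointed vertices, $y$ pointed vertices and $F$ faces has $2e=3F+y$ angles. With~\eqref{eq:euler} this gives the count of \cite[Proposition~1]{osss}:
\begin{equation}\label{eq:edges}
e=3x+2y+6g-6 .
\end{equation}

Let $\MM$ be $\RR^3$ with the form $\langle a,b\rangle=-a_0b_0+a_1b_1+a_2b_2$, and let $\HH$ be the upper sheet of $\langle q,q\rangle=-1$. Define the cross product by $\langle a\times b,c\rangle=\det(a,b,c)$. The infinitesimal isometries of $\HH$ are the maps $q\mapsto\xi\times q$ with $\xi\in\MM$.

A \emph{framework} on $G$ consists of the holonomy $\Gamma\to SO^+(2,1)$ of a hyperbolic metric on $S$ and an equivariant map $p$ from the vertices of $\tilde G$ to $\HH$. Frameworks form a connected real analytic manifold of dimension $2n+6g-3$. By the standard description of the holonomies~\cite{goldman}, a tangent vector is a pair $(c,\dot p)$, where $c:\Gamma\to\MM$ satisfies $c(\gamma\delta)=c(\gamma)+\gamma c(\delta)$, each $\dot p_v$ is tangent to $\HH$ at $p_v$, and
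\[
\dot p_{\gamma v}=\gamma\dot p_v+c(\gamma)\times\gamma p_v .
\]
An edge $s$ with lift $uv$ has length $\ell_s$ given by $\cosh\ell_s=-\langle p_u,p_v\rangle$. The \emph{rank} of the framework is the rank of the differentials of these $e$ functions. The isometries of $\HH$ preserve lengths, so the rank is at most $2n+6g-6$. If equality holds, the framework is \emph{infinitesimally rigid}. By analyticity the largest rank is attained on an open dense set of frameworks, which we call \emph{generic}. We say that $G$ is \emph{generically rigid} if its generic frameworks are infinitesimally rigid.

A \emph{lifting} of a drawing is a continuous function $\varphi:S\to\RR$ whose pull-back to $\HH$ has the form $q\mapsto\langle w,q\rangle$ on each region of the lifted drawing, with $w$ depending on the region. Liftings form a vector space $\LL(G)$. For an oriented edge $s=uv$ of $\tilde G$, the vector $\nu_s=(p_u\times p_v)/\sinh\ell_s$ is a unit normal along $s$. We orient $\HH$ so that it points to the left. By continuity of $\varphi$,
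\begin{equation}\label{eq:bend}
w_{\rm left}-w_{\rm right}=\mu_s\nu_s
\end{equation}
for a number $\mu_s$, the \emph{bend} of $\varphi$ at $s$. It depends only on the unoriented edge of $G$.

The next lemma is Maxwell's correspondence between stresses and liftings~\cite{maxwell} in our setting. See \cite{bs} for the torus, and \cite{lam} for a related statement about positive stresses on hyperbolic surfaces.

\begin{lemma}\label{lem:maxwell}
A drawing of $G$ has rank $e-\dim\LL(G)$.
\end{lemma}

\begin{proof}
Add vertices and arcs to obtain a cell decomposition $K$ of $S$. Let $C^1$ be the space of equivariant antisymmetric $\MM$-valued functions on the oriented edges of $\tilde K$. Let $C^2$ be the space of equivariant $\MM$-valued functions on its faces, and let $d:C^1\to C^2$ sum counterclockwise around each face. Summing $\langle\cdot,\cdot\rangle$ over orbits gives non-degenerate forms on both spaces, and the adjoint of $d$ is $(d^*w)(s)=w_{\rm left}-w_{\rm right}$.

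Given a tangent vector $(c,\dot p)$, choose vectors $\xi_v$ at the vertices of $\tilde K$ so that $\xi_{\gamma v}=\gamma\xi_v+c(\gamma)$, and $\dot p_v=\xi_v\times p_v$ at the vertices of $\tilde G$. Then $z(uv)=\xi_v-\xi_u$ lies in $\ker d$. Every element of $\ker d$ arises in this way, because $\HH$ is simply connected. The derivative of $-\langle p_u,p_v\rangle$ is $\det(\xi_v-\xi_u,p_u,p_v)$, so $\dot\ell_s=\langle z(s),\nu_s\rangle$.

Thus numbers $\mu_s$ satisfy $\sum_s\mu_s\,d\ell_s=0$ if and only if $(\mu_s\nu_s)$, extended by zero to $K$, is orthogonal to $\ker d$. This means that it equals $d^*w$ for some $w$, that is, that the $\mu_s$ are the bends of a lifting. The bends determine the lifting, since $\Gamma$ fixes no non-zero vector. So the linear relations among the $d\ell_s$ form a space isomorphic to $\LL(G)$.
\end{proof}

Liftings can be counted as in scene analysis~\cite{whiteley}.

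\begin{lemma}\label{lem:count}
For every subgraph $H$ of a drawing,
\[
\dim\LL(H)\ \ge\ \sum_R\kappa(R)+v(H)-2e(H).
\]
\end{lemma}

\begin{proof}
Choose a lift of each region $R$. Take as unknowns a vector $w_R$ fixed by the stabilizer of that lift, and a height $h_v$ for each vertex of $H$. The stabilizer is trivial for a disc and at most cyclic for an annulus, and every element of $SO^+(2,1)$ fixes a non-zero vector. So $w_R$ ranges over a space of dimension at least $\kappa(R)$. For each of the $2e(H)$ angles, at $v$ in $R$, impose the equation $\langle w_R,p_v\rangle=h_v$. Two linear forms that agree at the ends of an edge agree along it. So solutions give liftings, and different solutions give different liftings.
\end{proof}

The following maximum principle is the hyperbolic counterpart of arguments in \cite{streinu,aabk,os}.

\begin{theorem}\label{thm:rigid}
A lifting that vanishes at all non-pointed vertices is zero. Consequently, every pseudo-triangulation is infinitesimally rigid, and every drawing whose vertices are all pointed has rank $e$.
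\end{theorem}

\begin{proof}
Suppose that $\varphi$ has a positive maximum at $q$. Then $q$ is not a non-pointed vertex, so it is interior to a short geodesic segment that lies in the closure of a single lifted region. Along this segment $\varphi''=\varphi>0$, which is impossible at a maximum. The same applies to $-\varphi$, so $\varphi=0$.

It follows that $\dim\LL(G)\le x$, and the rank is at least $e-x$. For a pseudo-triangulation this equals $2n+6g-6$ by~\eqref{eq:edges}.
\end{proof}

\section{Combinatorial pseudo-triangulations of a surface}
\label{sec:cpt}

Following~\cite{osss}, a \emph{combinatorial pseudo-triangulation}, or CPT, is a cellular surface graph whose angles are labelled \emph{big} or \emph{small}, so that each face has exactly three small angles and each vertex has at most one big angle. Vertices with a big angle are \emph{pointed}. To \emph{stretch} a CPT is to draw it as a pseudo-triangulation whose reflex angles are the big ones.

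Let $R$ be a region of a subgraph of a CPT $G$. Each angle of $R$ is a union of angles of $G$. We call it a \emph{corner} of $R$ if none of these is big, and write $k(R)$ for the number of corners. The CPT is \emph{generalized Laman} if
\[
k(R)\ge\kappa(R)\qquad\text{for every region $R$ of every subgraph.}
\]
By~\eqref{eq:gb}, every stretchable CPT has this property. The next two lemmas turn it into an edge count, like the property of the same name in~\cite{osss}. The first is stated for covers of $S$, to which we lift the labels.

\begin{lemma}\label{lem:corners}
In any cover of a CPT, let $R$ be a region of a subgraph that contains finitely many faces. If there are $\varepsilon$ edges, $x$ non-pointed vertices and $y$ pointed vertices inside $R$, then
\[
k(R)-3\chi(R)=\varepsilon-3x-2y .
\]
\end{lemma}

\begin{proof}
Let $R$ have $a$ angles and contain $F$ faces. These faces have $2\varepsilon+a$ angles in all, of which $3F$ are small and $y+a-k(R)$ are big. Hence $3F=2\varepsilon-y+k(R)$. Now substitute $F=\chi(R)-x-y+\varepsilon$.
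\end{proof}

For a set $U$ of vertices, let $e(U)$ be the number of edges incident to $U$, and let $H_U$ be the subgraph formed by the other edges.

\begin{lemma}\label{lem:incident}
In a generalized Laman CPT, a set $U$ of $x$ non-pointed and $y$ pointed vertices has $e(U)\ge3x+2y$. If equality holds, all regions of $H_U$ are discs.
\end{lemma}

\begin{proof}
The regions of $H_U$ contain $e(U)$ edges and all vertices of $U$. Summing Lemma~\ref{lem:corners} over them gives $e(U)-3x-2y\ge\sum_R(k(R)-3\chi(R))$. Each term on the right is non-negative, and is positive unless $R$ is a disc.
\end{proof}

We also need a condition on unlabelled graphs. Choose a subgraph and some of its regions, each a disc or an annulus. Complete them to compact surfaces, and glue these along the edges that have chosen regions on both sides. The result is a compact surface $P$, which we call a \emph{patch}. It carries a graph with $v(P)$ vertices and $e(P)$ edges. A vertex around which the chosen regions form several separate fans is counted once for each fan. Let $\alpha(P)$ be the number of chosen annuli. A surface graph is a \emph{Laman graph} if $e=2n+6g-6$ and every patch satisfies
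\begin{equation}\label{eq:laman}
e(P)\le 2v(P)-3\chi(P)-\alpha(P).
\end{equation}
When $P$ is a disc cut into discs, this is Laman's inequality $e(P)\le2v(P)-3$.

The splitting of vertices matters. Take a plane $K_4$ and identify two of its outer vertices, so that the edge between them becomes an essential loop. The result has three vertices and six edges. Three points in a hyperbolic annulus of variable core length also have six degrees of freedom, yet the six lengths are dependent. The patch with four vertices detects this.

It is useful to restate~\eqref{eq:laman}. Let the chosen regions have $a$ angles in all, and let $i$ be the number of vertices all of whose angles are among these. If $P$ has $b$ boundary edges, then $a=2e(P)-b$ and $i=v(P)-b$. Also, $\chi(P)$ is $v(P)-e(P)$ plus the number of chosen discs. So \eqref{eq:laman} is equivalent to
\begin{equation}\label{eq:hall}
a-i\ \ge\sum_{R\text{ chosen}}\kappa(R).
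\end{equation}
Choosing further regions cannot decrease $a-i$. Hence in a Laman graph \eqref{eq:hall} holds for every set of regions of every subgraph, whatever their topology.

Here is the complete form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:full}
For a surface graph $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is generically rigid.
\item[(ii)] Some Laman graph contained in $G$ has all the vertices of $G$.
\item[(iii)] $G$ can be labelled as a generalized Laman CPT.
\item[(iv)] $G$ can be drawn as a pseudo-triangulation in every hyperbolic metric.
\item[(v)] $G$ can be drawn as a pseudo-triangulation in some hyperbolic metric.
\end{itemize}
\end{theorem}

The implication (iv)$\Rightarrow$(v) is trivial, and (v)$\Rightarrow$(i) is Theorem~\ref{thm:rigid}. Section~\ref{sec:stretch} gives (iii)$\Rightarrow$(iv). Section~\ref{sec:label} gives (i)$\Rightarrow$(iii) and (i)$\Leftrightarrow$(ii).

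\section{Stretching a generalized Laman CPT}
\label{sec:stretch}

\begin{theorem}\label{thm:stretch}
Fix any hyperbolic metric on $S$. A CPT can be stretched in this metric if and only if it is generalized Laman.
\end{theorem}

Only sufficiency remains to be proved. Throughout this section $G$ is a generalized Laman CPT, and the metric identifies the universal cover with $\HH$. We will use that the stabilizer in $\Gamma$ of a point of $\HH$ is trivial, and that the stabilizer of an ideal point or of a line is trivial or infinite cyclic.

The geometry takes place in $\HH$, where a disc may overlap its translates. So we first transfer the hypothesis to covers.

\begin{lemma}\label{lem:cover}
In any cover of $S$, a region $R$ with finitely many faces has $k(R)\ge3\chi(R)$. If equality holds, $R$ projects into a disc of $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:incident} and Hall's theorem, we can let each non-pointed vertex of $G$ own three incident edges, and each pointed vertex two, so that no edge has two owners. Lift this assignment to the cover; for a loop, first choose one of its ends. The vertices inside $R$ own $3x+2y$ distinct edges inside $R$, so the inequality follows from Lemma~\ref{lem:corners}.

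If equality holds, every edge inside $R$ is owned by a vertex inside $R$. If there is no such edge, $R$ is a face. Otherwise let $U$ be the projection of the set of vertices inside $R$. Each edge incident to $U$ has a lift inside $R$, so it is owned by a vertex of $U$. Thus $U$ gives equality in Lemma~\ref{lem:incident}. The projection of $R$ is connected and avoids $H_U$, so it lies in a region of $H_U$, which is a disc.
\end{proof}

Let $X$ be a set of faces in a cover. A vertex of a face of $X$ is an \emph{exit} of $X$ if either it is non-pointed and incident to a face outside $X$, or it is pointed and its big angle lies in a face outside $X$.

\begin{lemma}\label{lem:exits}
Let $\Gamma_0\subset\Gamma$ be trivial or infinite cyclic. Let $X$ be a non-empty $\Gamma_0$-invariant set of faces of $\tilde G$ that is finite modulo $\Gamma_0$. Then $X$ has at least three exits.
\end{lemma}

\begin{proof}
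We work in $\HH/\Gamma_0$, which is a plane or an open annulus. We must find three exits in the first case and one in the second. Take a connected component of the union of the closed faces of $X$, and add the bounded components of its complement. Call the result $Y$. Every exit of $Y$ is an exit of $X$. In the plane $\chi(Y)=1$, and in the annulus $\chi(Y)\ge0$.

Let $R_1,\dots,R_m$ be the components of the interior of $Y$. Since $Y$ has no bounded holes, each is a disc or, in the second case only, an essential annulus. By Lemma~\ref{lem:cover}, the discs have at least three corners and the annuli at least one.

Suppose that $Y$ occupies $t_v$ separate sectors at a boundary vertex $v$. These sectors are the angles of the $R_j$ at $v$. All of them are corners if $v$ is an exit, and all but one otherwise. Moreover $\chi(Y)=\sum_j\chi(R_j)-\sum_v(t_v-1)$. So the number of exits is
\[
\sum_jk(R_j)-\sum_v(t_v-1)=\chi(Y)+\sum_j\bigl(k(R_j)-\chi(R_j)\bigr).
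\]
This is at least $3$ in the plane and at least $1$ in the annulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
As in the directed Tutte embedding of~\cite{haas}, we place each vertex in the convex hull of certain others. Step~4 adapts Tutte's use of $K_{3,3}$~\cite{tutte}, and Step~5 is an area comparison of the kind used in \cite{cdv,hs,lwz}.

\smallskip
\emph{Step 1: an equilibrium.}
For each face $f$ of $G$ we fix a model in the triangle spanned by the standard basis of $\RR^3$. Let $o$ be the barycenter. The three small angles of $f$ go to the three basis vectors. The path between two consecutive small angles goes to a strictly convex chain, whose inner vertices lie in the open triangle formed by its two ends and $o$. The model is a Euclidean pseudo-triangle, star-shaped from $o$. Each reflex vertex lies inside the triangle formed by $o$ and its two neighbors. The two ends of any edge, together with $o$, form a basis of $\RR^3$.

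Let $T$ be the plane graph obtained from $\tilde G$ by adding a \emph{center} in each face, joined to all angles of that face. Define the \emph{successors} of a vertex of $T$ as follows:
\begin{itemize}
\item for a center, the vertices at the three small angles of its face;
\item for a pointed vertex, its two neighbors along its big angle and the center of the face containing that angle;
\item for a non-pointed vertex of $\tilde G$, all its neighbors in $T$.
\end{itemize}

Consider equivariant assignments of non-zero vectors $P_v$ in the closed future cone of $\MM$ to the vertices of $\tilde G$. Normalize them to have first coordinate $1$ at one vertex of each orbit. They then form a product of $n$ closed discs. For a face $f$, let $A_f:\RR^3\to\MM$ be the linear map sending the standard basis to the vectors at the small angles of $f$, and give the center of $f$ the vector $A_f(o)$. Define a new assignment $P'$ as follows. If $v$ has its big angle in $f$, then $P'_v$ is the image under $A_f$ of the corresponding vertex of the model. If $v$ is non-pointed, $P'_v$ is the sum of the vectors of its successors. After normalization, $P\mapsto P'$ is a continuous self-map of the product of discs. Let $P$ be a fixed point, given by Brouwer's theorem, and let $p_v$ be the point of $\HH\cup\partial\HH$ on the ray of $P_v$. Then:
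\begin{itemize}
\item[(a)] the vectors at the vertices and center of a face $f$ are positive multiples of the images under $A_f$ of the corresponding points of the model;
\item[(b)] the vector at each vertex of $T$ is a combination, with positive coefficients, of the vectors of its successors.
\end{itemize}
For pointed vertices, (b) follows from (a) and the shape of the model.

\smallskip
\emph{Step 2: from every vertex, some path of successors leads to a different position.}
For $q\in\HH\cup\partial\HH$, let $W$ be the set of vertices of $T$ from which all paths of successors stay at $q$. It is invariant under the stabilizer of $q$ and finite modulo that stabilizer. Suppose $W\neq\emptyset$. Then the set $X$ of faces with center in $W$ is non-empty.

Let $v$ be a vertex of a face of $X$. If its angle in that face is big, $v$ is not an exit. If it is small, then $v\in W$, so all successors of $v$ are in $W$, and again $v$ is not an exit. This contradicts Lemma~\ref{lem:exits}, so $W$ is empty.

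By (b), the successors of a vertex at an ideal point are all at that same point. Therefore every $p_v$ lies in $\HH$.

\smallskip
\emph{Step 3: half-planes induce connected subgraphs.}
Let $L$ be a line with unit normal $w$, and put $h(v)=\langle w,p_v\rangle$. This is the hyperbolic sine of the signed distance from $L$ to $p_v$. We claim that the vertices with $h>0$ induce a connected subgraph of $T$.

By (b), we can write $p_v=\sum c_up_u$ over the successors of $v$, with positive coefficients chosen equivariantly. Taking the product with $p_v$ gives $1=\sum c_u\cosh d(p_u,p_v)$. There are finitely many orbits, so there is $\tau<1$ such that $\sum c_u\le\tau$ whenever some successor of $v$ is not at $p_v$. If also $h(v)>0$, some successor then has $h(u)\ge h(v)/\tau$. With Step~2, this shows that every positive vertex is joined, through positive vertices, to vertices with arbitrarily large $h$.

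Let $D$ bound the diameters of the faces of $T$ in its original embedding in $\HH$, and also the distance from each vertex $v$ of that embedding to $p_v$. The points on the positive side of $L$ at distance more than $2D$ from $L$ form a connected set. The faces of $T$ that meet this set have only positive vertices. These vertices induce a connected subgraph, which contains every vertex with large $h$. This proves the claim. The same holds for $h<0$.

\smallskip
\emph{Step 4: every $A_f$ is invertible.}
Suppose not. If some $A_f$ has rank one, let $L$ be a line through the position of that face which meets no other position of a vertex. Otherwise let $L$ be the line spanned by a face of rank two. Call a face \emph{flat} if $h$ vanishes on all its vertices. In the first case there are finitely many flat faces. In the second each flat face spans $L$, so there are finitely many modulo the stabilizer of $L$.

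Call a vertex \emph{active} if it has $h=0$ and a successor with $h\ne0$. By (b) it then has successors of both signs. Link two flat faces if they share a vertex that is not active, and let $X$ be a connected class of flat faces. Either $X$ is finite, or it is invariant and finite modulo an infinite cyclic group. By Lemma~\ref{lem:exits} it has three exits.

Every exit is active. Indeed, let $v$ be a non-active vertex of a face of $X$. Let $f$ be the face containing its big angle, or any face at $v$ if $v$ is non-pointed. Then $h$ vanishes at both ends of an edge of $f$ and at its center. By (a), $f$ is flat. So $f\in X$, and $v$ is not an exit.

The centers and the non-active vertices of the faces of $X$ induce a connected subgraph of $T$. By Step~3, so do the positive vertices and the negative vertices. These three subgraphs are disjoint, and each of the three exits is adjacent to all of them. This gives a $K_{3,3}$ minor of the plane graph $T$, a contradiction.

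\smallskip
\emph{Step 5: the faces fit together.}
By (a) and Step~4, each face of $\tilde G$ is sent to a projective image of its model. This is a pseudo-triangle with the prescribed reflex angles. The angles of these pseudo-triangles at a vertex $v$ trace a closed path in the circle of directions at $p_v$, and we claim that its length is at least $2\pi$. If $v$ is pointed, the path contains an arc of some length $\beta>\pi$, and needs at least $2\pi-\beta$ more to close up. If $v$ is non-pointed, the path visits the directions of all successors of $v$. By (b) these lie in no open half-circle, which again forces length at least $2\pi$.

A face with $d_f$ sides has angle sum $(d_f-2)\pi-\operatorname{area}(f)$. Summing over the $F$ faces of $G$,
\[
\sum_f\operatorname{area}(f)\le2\pi(e-F-n)=\operatorname{area}(S).
\]
Now map each face homeomorphically onto its pseudo-triangle, equivariantly and compatibly along edges. This induces a map $S\to S$ homotopic to the identity. It has degree one, so the \emph{signed} areas of the faces add up to $\operatorname{area}(S)$. Hence all faces are positively oriented and all angle sums at vertices are exactly $2\pi$. The map is therefore a local homeomorphism of degree one, that is, a homeomorphism. It carries $G$ to the required pseudo-triangulation.
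\end{proof}

\section{From rigidity to generalized Laman labellings}
\label{sec:label}

We begin with a drawing in which to do linear algebra.

\begin{lemma}\label{lem:fary}
Every surface graph $G$ is contained in a generically rigid surface graph whose faces are triangles. Moreover, $G$ has a drawing that is a generic framework.
\end{lemma}

\begin{proof}
Add paths of length three until the graph is cellular. In a face with $d$ sides insert a new $d$-cycle, join its $j$-th vertex to both ends of the $j$-th side, and fill the cycle with a star. This gives a triangulation $K$ with simple lift.

Label all its angles small. A disc region of a subgraph has at least three sides, since $\tilde K$ is simple, and an annular region has at least one. So $K$ is generalized Laman. By Theorems~\ref{thm:stretch} and~\ref{thm:rigid} it has a drawing and is generically rigid. All frameworks on $K$ near this drawing are drawings too, since their triangles are positively oriented and their angle sums are $2\pi$. Their restrictions to $G$ form an open set, which contains a generic framework.
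\end{proof}

Two counts will be used twice each. First, \eqref{eq:euler} gives, for every subgraph $H$,
\begin{equation}\label{eq:slack}
2e(H)-v(H)-\sum_R\kappa(R)=2v(H)+6g-6-e(H)-\sum_R\bigl(\kappa(R)-3\chi(R)\bigr).
\end{equation}
The terms $\kappa(R)-3\chi(R)$ are zero for discs and positive for all other regions.

Second, let $R$ be a region of a subgraph of a CPT $G$, with $\kappa(R)>0$. Let $G_R$ be obtained from $G$ by deleting everything inside $R$. Its regions are $R$ and some faces of $G$, say $F_R$ of them. Let $G_R$ have $x_R$ vertices that are non-pointed in $G$ and $y_R$ that are pointed. Sorting the angles of $G_R$ by whether they contain a big angle gives
\begin{equation}\label{eq:GR}
2e(G_R)=3F_R+k(R)+y_R .
\end{equation}

\begin{theorem}\label{thm:label}
Every generically rigid surface graph can be labelled as a generalized Laman CPT.
\end{theorem}

\begin{proof}
Take an infinitesimally rigid drawing of $G$, which exists by Lemma~\ref{lem:fary}. It has no isolated vertex. By Lemma~\ref{lem:maxwell}, the space $\LL=\LL(G)$ has dimension
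\[
x=e-(2n+6g-6).
\]
Lemma~\ref{lem:count} and \eqref{eq:slack} give $x\ge x+\sum_R(\kappa(R)-3\chi(R))$. Hence $G$ is cellular.

\smallskip
\emph{Choosing the non-pointed vertices.}
For $\varphi\in\LL$ and a vertex $v$, put
\[
K_v(\varphi)=-\sum_s\mu_s(\varphi)\tanh(\ell_s/2),
\]
where $s$ runs over the edges at $v$ and loops are counted twice. Inside each face, $\Delta\varphi=2\varphi$. By~\eqref{eq:bend}, the outward normal derivatives of $\varphi$ on the two sides of an edge $s$ add up to the constant $-\mu_s$. Along $s=uv$ we have $\varphi''=\varphi$, so $\int_s\varphi=(\varphi(u)+\varphi(v))\tanh(\ell_s/2)$. Green's formula, summed over the faces, gives
\begin{equation}\label{eq:energy}
\sum_v\varphi(v)K_v(\varphi)=\int_S\bigl(|\nabla\varphi|^2+2\varphi^2\bigr).
\end{equation}
The right side is positive for $\varphi\ne0$. So, for a basis $\varphi_1,\dots,\varphi_x$ of $\LL$, the matrix with entries $\sum_v\varphi_i(v)K_v(\varphi_j)$ is non-singular. By the Cauchy--Binet formula there is a set $N$ of $x$ vertices for which \emph{both} maps
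\[
\varphi\mapsto(\varphi(v))_{v\in N}\qquad\text{and}\qquad\varphi\mapsto(K_v(\varphi))_{v\in N}
\]
are isomorphisms from $\LL$ to $\RR^N$. The first will give a labelling, and the second the generalized Laman property.

\smallskip
\emph{The labelling.}
Consider the linear system in the proof of Lemma~\ref{lem:count} for $H=G$, with $h_v$ set to zero for $v\in N$. It has $2e$ equations, one for each angle. If $G$ has $F$ faces, it has $3F+n-x$ unknowns, and this also equals $2e$ by~\eqref{eq:euler}. Its solutions are the liftings that vanish on $N$, so its determinant is not zero.

A non-zero term of the determinant matches each unknown with an angle in whose equation it occurs. The three coordinates of $w_f$ are matched with three angles of $f$; label these small. For $v\notin N$, the height $h_v$ is matched with an angle at $v$; label it big. This is a CPT whose set of non-pointed vertices is $N$.

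\smallskip
\emph{The generalized Laman property.}
Let $R$ be a region of a subgraph with $\kappa(R)>0$. By Lemma~\ref{lem:count} and~\eqref{eq:GR},
\[
\dim\LL(G_R)\ge 3F_R+\kappa(R)+x_R+y_R-2e(G_R)=\kappa(R)-k(R)+x_R .
\]
A lifting of $G_R$ is a lifting of $G$ with no bend inside $R$, so $K_v$ vanishes on it for every $v$ inside $R$. It is therefore determined by the $x_R$ numbers $K_v$ with $v\in N$ in $G_R$. Hence $\dim\LL(G_R)\le x_R$, and $k(R)\ge\kappa(R)$.
\end{proof}

\begin{lemma}\label{lem:laman}
Every Laman graph can be labelled as a generalized Laman CPT.
\end{lemma}

\begin{proof}
Let $H$ consist of all edges of $G$. Applying \eqref{eq:hall} to all regions of $H$ shows that \eqref{eq:slack} is non-negative. Since $e=2n+6g-6$, this forces $v(H)=n$ and all regions to be discs.

Give a face with $d_f$ sides the capacity $d_f-3$, which is non-negative by~\eqref{eq:hall}. The total capacity is $n$ by~\eqref{eq:euler}. For a set $U$ of vertices, \eqref{eq:hall} applied to the faces incident to $U$ shows that their capacity is at least $|U|$. By Hall's theorem we can assign each vertex to an incident face so that all capacities are met exactly. Give each vertex a big angle in its face and label the other angles small. This is a CPT with all vertices pointed.

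Finally, let $R$ be a region of a subgraph with $\kappa(R)>0$. Applying \eqref{eq:hall} to all regions of $G_R$ gives $2e(G_R)-y_R\ge3F_R+\kappa(R)$. By~\eqref{eq:GR}, $k(R)\ge\kappa(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Theorems~\ref{thm:label}, \ref{thm:stretch} and \ref{thm:rigid} show that (i), (iii), (iv) and (v) are equivalent. By Lemma~\ref{lem:laman} a Laman graph satisfies (iii), so it is generically rigid. Thus (ii) implies (i).

Conversely, let $G$ be generically rigid. Choose $2n+6g-6$ edges whose lengths have independent differentials at a generic framework. Together with all vertices of $G$, they form a generically rigid graph. It can be drawn as a pseudo-triangulation, in which all vertices are pointed by~\eqref{eq:edges}. In any patch of this drawing, each of the $i$ inner vertices has a reflex angle, while each chosen region has at least $\kappa(R)$ angles smaller than $\pi$ by~\eqref{eq:gb}. This is~\eqref{eq:hall}, so we have found a Laman graph.
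\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pointed}]
A drawing with all vertices pointed has rank $e$ by Theorem~\ref{thm:rigid}. Conversely, suppose that the lengths are generically independent. Extend $G$ to a rigid triangulation by Lemma~\ref{lem:fary}, and extend the edges of $G$ to a maximal independent set of edges of that triangulation. This set is generically rigid. In any metric it can be drawn as a pseudo-triangulation, with all vertices pointed by~\eqref{eq:edges}. Deleting edges keeps vertices pointed.
\end{proof}

\section{Edge lengths determine a pseudo-triangulation}
\label{sec:global}

The next lemma plays the part of Cauchy's arm lemma. It says that the corners of a pseudo-triangle move less than its reflex angles.

\begin{lemma}\label{lem:arm}
Let $Q$ and $Q'$ be pseudo-triangles in $\HH$ with corresponding vertices, corresponding corners and equal edge lengths. Let $\theta$ and $\theta'$ denote their angles. Unless they are congruent,
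\[
\sum_{c\text{ corner}}|\theta_c-\theta'_c|\ <\sum_{v\text{ reflex}}|\theta_v-\theta'_v| .
\]
\end{lemma}

\begin{proof}
The convex hull of a pseudo-triangle is the triangle $\Delta$ of its corners. Each of its three boundary chains, together with a side of $\Delta$, bounds a convex polygon in $\Delta$, or is that side. The edge lengths and reflex angles determine the chains, hence the sides of $\Delta$, hence the pseudo-triangle.

Keep the edge lengths fixed, and let $q_v\in\HH$ be the vertices of $Q$. A polygon closes up when a certain product of translations and rotations is the identity. The linearization of this condition is
\[
\sum_v\dot\theta_v\,q_v=0,
\]
the sum being over all vertices. The three corners form a basis of $\MM$. A reflex vertex lies in the interior of $\Delta$, so $q_v=\sum_c\lambda_{vc}q_c$ with all $\lambda_{vc}>0$. As in Step~3 above, $\sum_c\lambda_{vc}<1$. By the implicit function theorem, the reflex angles can be varied freely near $Q$, and
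\[
\dot\theta_c=-\sum_{v\text{ reflex}}\lambda_{vc}\,\dot\theta_v .
\]
So decreasing some reflex angles increases all three corner angles, and the total increase is smaller than the total decrease.

Now decrease each reflex angle linearly from $\theta_v$ to $\min(\theta_v,\theta'_v)$. We check that this deformation can be continued to the end. The corner angles stay bounded below, and the angles of $\Delta$ are at least as large. The diameter of $\Delta$ lies between the longest edge length and the perimeter. So $\Delta$ stays in a compact family of non-degenerate triangles. In any limit, the three chains are still convex, with angles larger than $\pi$. Two chains leaving a common corner lie in sectors separated by the positive corner angle, so they meet only at that corner. The limit is thus a pseudo-triangle, and the deformation continues.

Let $Q''$ be its end. Deforming $Q'$ in the same way gives a pseudo-triangle with the same reflex angles, which is therefore congruent to $Q''$. Hence
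\[
\sum_c|\theta_c-\theta'_c|\le\sum_c(2\theta''_c-\theta_c-\theta'_c)\le\sum_v(\theta_v+\theta'_v-2\theta''_v)=\sum_v|\theta_v-\theta'_v| .
\]
The second inequality is strict unless all reflex angles of $Q$ and $Q'$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $B$ be the sum of $|\theta-\theta'|$ over all reflex angles of the two drawings, and $C$ the sum over all other angles. The angles at a vertex add up to $2\pi$ in both drawings. So the change in a reflex angle is at most the sum of the changes in the other angles at its vertex, and $B\le C$. By Lemma~\ref{lem:arm}, $C<B$ unless all corresponding faces are congruent. So they are congruent, and the congruences glue to an isometry. It maps each cell to the corresponding cell, so it is isotopic to the identity.
\end{proof}

In particular, fix a generalized Laman CPT with all vertices pointed. The hyperbolic surfaces with $n$ marked points that realize it form an open subset of Teichm\"uller space with marked points, in which every hyperbolic metric occurs. On the whole of this set, the $2n+6g-6$ edge lengths are analytic coordinates.

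\section{Other surfaces}
\label{sec:other}

We first recover the hard direction of the main theorem of~\cite{osss}.

\begin{cor}
Every generically rigid plane graph with at least three vertices can be drawn as a pseudo-triangulation with the given embedding.
\end{cor}

\begin{proof}
Place the plane graph $G$ inside a face of a generically rigid triangulation $K$ of $S$. Join three vertices of its outer cycle to the three corners of that face by disjoint edges. A framework in $\HH$ is infinitesimally rigid exactly when its Klein model is infinitesimally rigid as a Euclidean framework~\cite{sw}. So, in a generic framework, a motion preserving all lengths is trivial on $K$ and moves a lift of $G$ by an infinitesimal isometry. The three new bars stop this isometry. Thus the whole graph is generically rigid, and we may draw it as a pseudo-triangulation.

After a small perturbation, a lift of $G$ in the Klein model is a straight-line drawing in general position with the given embedding. Suppose that it has $x$ non-pointed and $y$ pointed vertices. Its non-pointed vertices are also non-pointed in the whole graph, so Lemma~\ref{lem:incident} gives $e(G)+3\ge3x+2y$. By \cite[Lemma~1]{osss}, a connected non-crossing straight-line graph has at most $3x+2y-3$ edges, with equality exactly for pseudo-triangulations.
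\end{proof}

Now let $S$ be a closed non-orientable surface with $\chi(S)<0$. All definitions carry over, with orientation-reversing isometries allowed in the holonomy and with $\kappa=1$ for a M\"obius band. Theorems~\ref{thm:global} and~\ref{thm:stretch} hold with the same proofs. In the proof of the latter, replace each cyclic stabilizer by its orientation-preserving subgroup, and carry out Step~5 on the orientable double cover. That cover also shows that pseudo-triangulations are still infinitesimally rigid. The converse, however, is lost.

\begin{prop}
On every closed non-orientable hyperbolic surface there is a generically rigid graph that cannot be drawn as a pseudo-triangulation.
\end{prop}

\begin{proof}
Let $\Sigma$ be the complement of an open M\"obius band in $S$, and let $G$ be the graph of a simplicial triangulation of $\Sigma$. One region of $G$ is not a disc, so $G$ is never a pseudo-triangulation.

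Take a framework with no degenerate triangle, and an infinitesimal motion preserving all lengths. The triangles of a connected lift of $\Sigma$ all move by the same infinitesimal isometry. After subtracting it, these triangles are at rest and the cocycle $c$ vanishes on $\pi_1(\Sigma)$. The group $\Gamma$ is generated by $\pi_1(\Sigma)$ and a glide reflection $\gamma$ with $\gamma^2\in\pi_1(\Sigma)$. Hence
\[
0=c(\gamma^2)=(1+\operatorname{Ad}\gamma)\,c(\gamma).
\]
The eigenvalues of $\operatorname{Ad}\gamma$ are $1$ and $-\exp(\pm\ell)$, where $\ell>0$ is the translation length of $\gamma$. So $c(\gamma)=0$, and the motion is trivial.
\end{proof}

We have not treated flat or spherical surfaces; for pseudo-tilings of the sphere see~\cite{panina}. In genus $g\ge2$, the main question left open is whether generic rigidity with a variable metric has a combinatorial description for graphs that are allowed to cross themselves.

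\end{document}
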